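\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,hyperref}
\usepackage[shortlabels]{enumitem}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{Lemma}[teo]{Lemma}
\newtheorem{Cor}[teo]{Corollary}
\newtheorem{Question}[teo]{Question}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{example}[teo]{Example}
\newtheorem{remark}[teo]{Remark}
\newtheorem{Notation}[teo]{Notation}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\en}{\mathbb{N}}
\newcommand{\zet}{\mathbb{Z}}
\newcommand{\ce}{\mathbb{C}}

\title[Saturation of quotients]{Saturation of quotients of von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine which quotients of von Neumann algebras are countably degree-$1$ saturated. This corrects and extends a theorem of Eagle and Vignati, and it is deduced from a characterization of countable degree-$1$ saturation that is valid for every unital C*-algebra. For quotients of factors we also decide quantifier-free and full countable saturation. In particular, the quotient of a II$_\infty$ factor by its Breuer ideal is never quantifier-free saturated, and a quotient of $\mc B(H)$ by the ideal of rank less than $\kappa$ is countably degree-$1$ saturated exactly when $\kappa$ has countable cofinality. These results answer two questions of Eagle and Vignati.
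\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the amount of model-theoretic saturation that an operator algebra acquires when it is divided by an ideal. Three levels are relevant. In increasing order of strength they are countable degree-$1$ saturation, quantifier-free saturation and countable saturation. Their definitions are recalled in Section \ref{sec:deg1}.

Farah and Hart \cite{FH} introduced the first of these and proved it for coronas of $\sigma$-unital C*-algebras; see also \cite[Theorem 15.1.5]{FarahBook}. Voiculescu \cite{Voi14} obtained it for certain coronas of Banach algebras. Eagle and Vignati went beyond the $\sigma$-unital setting. Their main theorem \cite[Theorem 3.8]{EV} asserts that $M/A$ is countably degree-$1$ saturated whenever $M$ is monotone $\sigma$-complete and $A$ is an essential ideal containing an increasing sequence with supremum $1$. Its principal application is to the ideal associated with a $\sigma$-finite trace; see also \cite[Theorem F]{VigThesis}. (We number statements of \cite{EV} as in the arXiv version.)

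That application is correct, but the general assertion needs a further hypothesis, as Example \ref{ex:counter} shows. Our main result identifies the hypothesis, which turns out to be necessary as well as sufficient. For von Neumann algebras it replaces all the other assumptions on the ideal. It is proved as Theorem \ref{thm:quotients}.

\begin{teo}\label{thmA}
Let $A$ be a proper ideal of a unital C*-algebra $M$, and let $Q=M/A$. Assume that either
\begin{enumerate}[(a)]
\item $M$ is a von Neumann algebra, or
\item $M$ is monotone $\sigma$-complete and $1$ is the supremum of an increasing sequence of positive elements of $A$.
\end{enumerate}
Then $Q$ is countably degree-$1$ saturated if and only if, for all decreasing sequences $(p_n)$ and $(q_n)$ of projections in $Q$,
\begin{equation}\label{star}\tag{$*$}
p_nQq_n\neq0\ \text{ for all }n\quad\Longrightarrow\quad\bigcap_n p_nQq_n\neq0.
\end{equation}
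\end{teo}

The assumption on the supremum cannot be deleted from (b), by Proposition \ref{prop:sharp}. Theorem \ref{thmA} rests on a result about arbitrary unital C*-algebras, Theorem \ref{thm:char} below. It says that among the degree-$1$ types involving lower bounds on norms, only the simplest ones need to be tested.

\begin{teo}\label{thmB}
A unital C*-algebra is countably degree-$1$ saturated if and only if it realizes every consistent type of the following two kinds:
\begin{enumerate}[(1)]
\item $\{\norm{P_n(\bar x)}\le r_n:n\in\en\}$, where the $P_n$ have degree $1$;
\item $\{\norm x=1,\ ax=0,\ xb=0\}$.
\end{enumerate}
\end{teo}

In Section \ref{sec:factors} we turn to factors, where all three levels of saturation can be decided (Theorem \ref{thm:factors}).

\begin{teo}\label{thmC}
Let $A$ be a proper ideal of an infinite-dimensional factor $M$.
\begin{enumerate}[(1)]
\item $M/A$ is countably degree-$1$ saturated if and only if some sequence of projections in $A$ has its join outside $A$.
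\item $M/A$ is quantifier-free saturated if and only if $A$ contains both an infinite projection and a sequence of projections with join $1$.
\item $M/A$ is not countably saturated.
\end{enumerate}
\end{teo}

The failure of quantifier-free saturation was known for the Calkin algebra \cite[\S4]{FH} and for its nonseparable analogues \cite[Lemma 4.2]{EV}. Question 6.1 of \cite{EV} asks about the quotient of a II$_\infty$ factor by its Breuer ideal, and part (2) gives a negative answer for every such factor. Question 6.2 of \cite{EV} asks which quotients of a nonseparable $\mc B(H)$ are countably degree-$1$ saturated, and part (1) answers it; see Corollary \ref{cor:calkin}. The first C*-algebras that are quantifier-free saturated without being countably saturated are due to Farah and Vignati \cite{FV}. Theorem \ref{thmC} gives further ones, such as the simple quotient of $\mc B(\ell_2(\aleph_\omega))$. Finally, Section \ref{sec:abelian} translates Theorem \ref{thmB} into topology.

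Several ingredients come from earlier work. Gluing approximate solutions along an approximate unit is the method of \cite{FH}, and the positive half of Theorem \ref{thmC}(2) adapts \cite[Theorem 1.6]{FH}. Lemma \ref{lem:excision} is a form of the excision of pure states from \cite{AAP}. Excision and degree-$1$ saturation were combined by Gould \cite{Gould} to obtain an infinite transitivity theorem, which is related to our Proposition \ref{prop:transitivity}. The use of Kazhdan projections in Calkin algebras goes back to Wassermann \cite{Was}; see also \cite{FarahT}.

\section{Countable degree-$1$ saturation}\label{sec:deg1}
Ideals are always closed and two-sided, $Q$ denotes a unital C*-algebra, and $\en=\{1,2,\dots\}$. A \emph{degree-$1$ polynomial} over $Q$ is a finite sum of terms $a$, $ax_ib$ and $ax_i^*b$ with $a,b\in Q$. The variables $\bar x=(x_i)_{i\in\en}$ range over contractions.

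A \emph{type} is a countable set of conditions $\phi_n(\bar x)\in K_n$, where $\phi_n$ is a formula with parameters in $Q$ and $K_n\subseteq\mathbb R$ is compact. It is \emph{consistent} if there are tuples $\bar x^{(k)}$ in $Q$ with $\operatorname{dist}(\phi_n(\bar x^{(k)}),K_n)\to0$ for each $n$. It is \emph{realized} if a single tuple satisfies all its conditions. The algebra $Q$ is \emph{countably saturated} if it realizes all consistent types. Allowing only quantifier-free formulas gives \emph{quantifier-free saturation}, and allowing only norms of degree-$1$ polynomials gives \emph{countable degree-$1$ saturation}. In the last two cases, after passing to a subsequence of $(\bar x^{(k)})$, it is enough to realize types of the form
\begin{equation}\label{eq:type}
\norm{P_n(\bar x)}=r_n\quad(n\in\en),\qquad\text{where } r_n=\lim_k\norm{P_n(\bar x^{(k)})}.
\end{equation}

\begin{defin}
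A type is \emph{convex} if its conditions have the form $\norm{P(\bar x)}\le r$ with $P$ of degree $1$. This includes the equations $P(\bar x)=0$. We call $Q$ \emph{convexly saturated} if it realizes every consistent convex type.

We say that $Q$ has \emph{exact annihilators} if, whenever $a,b\in Q$ and $\inf_{\norm x=1}(\norm{ax}+\norm{xb})=0$, there is $x\ne0$ with $ax=0=xb$.
\end{defin}

These are the two conditions of Theorem \ref{thmB}. We first record an excision lemma.

\begin{Lemma}\label{lem:excision}
Let $\omega$ be a pure state of a unital C*-algebra $C$, and let $B\subseteq C$ be separable. There is a positive $h\in C$ with $\omega(h)=0$ such that, in any representation of $C$, a vector $\xi$ with $h\xi=0$ satisfies $\langle b\xi,\xi\rangle=\omega(b)\norm\xi^2$ for all $b\in B$.
\end{Lemma}
\begin{proof}
Let $L=\{l:\omega(l^*l)=0\}$. Since $\omega$ is pure, $\ker\omega=L+L^*$ \cite[3.13.6]{Ped}. Take $(b_n)$ dense in $B$ and write $b_n-\omega(b_n)=l_n+m_n^*$ with $l_n,m_n\in L$. Put $h=\sum_n t_n(l_n^*l_n+m_n^*m_n)$, with $t_n>0$ small enough for norm convergence. If $h\xi=0$ then $l_n\xi=m_n\xi=0$ for all $n$, and the conclusion follows.
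\end{proof}

The next proposition transfers solutions of a type from irreducible representations back to the algebra.

\begin{prop}\label{prop:transitivity}
Let $Q$ be convexly saturated and have exact annihilators, and let $B\subseteq Q$ be a separable unital subalgebra. Let $(\pi_j,H_j)_{j\in J}$ be countably many pairwise inequivalent irreducible representations of $Q$, and let $K_j\subseteq H_j$ be nonzero separable $B$-invariant closed subspaces. Write
\[\theta=(\theta_j)_{j\in J}\colon B\to\mc N=\prod_{j\in J}\mc B(K_j)\]
for the resulting homomorphism. Suppose that $\mathbf s$ is a convex type, possibly empty, that has coefficients in $B$ and is consistent in $Q$. Suppose also that $\bar T$ is a sequence of contractions in $\mc N$ satisfying $\mathbf s$, the coefficients acting through $\theta$.

Then $\mathbf s$ has a realization $\bar y$ in $Q$ such that $\theta$ extends to a ${}^*$-homomorphism $C^*(B,\bar y)\to\mc N$ sending $y_i$ to $T_i$ for every $i$.
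\end{prop}
\begin{proof}
Write $\mathbf s$ as $\{\norm{P_n(\bar x)}\le r_n\}$ and put $\pi=\bigoplus_j\pi_j$. The algebra $\prod_j\mc B(H_j)$ is a direct summand of $Q^{**}$. Let $p\in Q^{**}$ be the projection onto $\bigoplus_jK_j$. It commutes with $B$, and $pQ^{**}p=\mc N$. A weak* cluster point $\bar S$ of a sequence of approximate solutions satisfies $\mathbf s$ in $Q^{**}$. Let $R_i=T_i+(1-p)S_i(1-p)$. Because $P_n$ has degree $1$, the element $P_n(\bar R)$ is the direct sum of $P_n(\bar T)\in\mc N$ and $(1-p)P_n(\bar S)(1-p)$. Hence $\bar R$ satisfies $\mathbf s$.

For each $j$ choose a countable dense set $\Xi_j\subseteq K_j$ invariant under all $T_i$ and $T_i^*$. We claim that there are tuples of contractions $\bar y^{(m)}$ in $Q$ such that, for all $n,i,j$ and $\xi\in\Xi_j$,
\begin{equation}\label{eq:approx}
\begin{gathered}
\limsup_m\norm{P_n(\bar y^{(m)})}\le r_n,\\
\pi(y_i^{(m)})\xi\to T_i\xi,\qquad\pi(y_i^{(m)})^*\xi\to T_i^*\xi .
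\end{gathered}
\end{equation}
To see this, fix finitely many $n$, $i$ and $\xi$, and consider the tuples
\[\big((P_n(\bar y)-c_n)_n,\ (\pi(y_i)\xi-T_i\xi)_{i,\xi},\ (\pi(y_i)^*\xi-T_i^*\xi)_{i,\xi}\big),\]
where $y_i,c_n\in Q$, $\norm{y_i}\le1$ and $\norm{c_n}\le r_n$. They form a convex subset of a Banach space. By Goldstine's theorem we can let $y_i\to R_i$ and $c_n\to P_n(\bar R)$ in the weak* topology, so $0$ is in the weak closure of this set. It is therefore in the norm closure, and the claim follows by diagonalization.

Fix unit vectors $\zeta_j\in K_j$. By Kadison's transitivity theorem, for $\xi\in\Xi_j$ there is $u_{j,\xi}\in Q$ with $\pi_j(u_{j,\xi})\zeta_j=\xi$. Let $B_1$ be the separable algebra generated by $B$, the $u_{j,\xi}$ and the $y_i^{(m)}$. Apply Lemma \ref{lem:excision} to $B_1$ and the pure state $\omega_j$ of $Q$ given by $\zeta_j$, obtaining $h_j$. This element is positive and not invertible. Since $Q$ has exact annihilators, there is $a_j$ of norm $1$ with $h_ja_j=0$. For $b\in B_1$ we then have $a_j^*ba_j=\omega_j(b)a_j^*a_j$, and so
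\begin{equation}\label{eq:isometric}
\norm{ba_j}=\norm{\pi_j(b)\zeta_j}.
\end{equation}
Add to $\mathbf s$ the equations
\begin{equation}\label{eq:new}
(x_iu_{j,\xi}-u_{j,T_i\xi})a_j=0,\qquad(x_i^*u_{j,\xi}-u_{j,T_i^*\xi})a_j=0
\end{equation}
for all $i$, $j$ and $\xi\in\Xi_j$. The enlarged type is convex, and it is consistent by \eqref{eq:approx} and \eqref{eq:isometric}. Let $\bar y$ realize it.

Represent $Q$ faithfully and take a unit vector $\zeta_j'$ in the range of $a_j$. As $h_j\zeta_j'=0$, the formula $W_j\pi_j(b)\zeta_j=b\zeta_j'$, for $b\in B_1$, defines an isometry intertwining $B_1$ on a space that contains $K_j$. By \eqref{eq:new}, we have $y_iW_j=W_jT_i$ and $y_i^*W_j=W_jT_i^*$ on $K_j$. Thus $W_jK_j$ is invariant under $C^*(B,\bar y)$, and restriction to these subspaces gives the required homomorphism.
\end{proof}

We will use Voiculescu's theorem \cite{Voi76} in the following form. Let $K$ be a separable Hilbert space, $C\subseteq\mc B(K)$ a separable unital C*-algebra, and $\lambda$ a unital representation of $C$ on a separable space $L$ that vanishes on the compact operators in $C$. Then there is a unitary $U\colon K\to K\oplus L$ such that $UcU^*-c\oplus\lambda(c)$ is compact for every $c\in C$.

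\begin{teo}\label{thm:char}
A unital C*-algebra $Q$ is countably degree-$1$ saturated if and only if it is convexly saturated and has exact annihilators.
\end{teo}
\begin{proof}
Both properties are instances of countable degree-$1$ saturation. Assume that they hold, and consider a degree-$1$ type as in \eqref{eq:type}. Let $\mathbf s$ be the convex type $\{\norm{P_n(\bar x)}\le r_n\}$. Let $B\subseteq Q$ be a separable unital subalgebra containing the coefficients and all $x_i^{(k)}$. Choose $\pi_j$ and $K_j$ as in Proposition \ref{prop:transitivity} so that $\theta\colon B\to\mc N$ is isometric. We will solve the type in a sum of representations of $B$, locate these inside irreducible representations of $Q$, and then return to $Q$.

\emph{Step 1: norms witnessed in a fixed coordinate.}
Fix a free ultrafilter $\mc U$ on $\en$. The algebra $B$ acts diagonally on the Hilbert space ultrapower $K_j^{\mc U}$. The sequences $(\theta_j(x_i^{(k)}))_k$ define contractions $X^j_i$ on this space, and
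\[r_{n,j}:=\norm{P_n(\bar X^j)}=\lim_{k\to\mc U}\norm{\theta_j(P_n(\bar x^{(k)}))}\le r_n.\]
Choose a separable closed subspace $K_j\oplus L_j\subseteq K_j^{\mc U}$ that reduces $B$ and $\bar X^j$, and on which each $P_n(\bar X^j)$ still has norm $r_{n,j}$. From now on $\bar X^j$ denotes the restriction to this subspace.

Vectors of $L_j$ are represented by sequences that tend weakly to $0$ along $\mc U$. So the action of $\theta_j(B)$ on $L_j$ kills the compact operators in $\theta_j(B)$. If $L_j\ne0$, Voiculescu's theorem gives a unitary $U_j\colon K_j\to K_j\oplus(L_j\otimes\ell_2)$ that carries $\theta_j(b)$ to a compact perturbation of $\theta_j(b)\oplus(b|_{L_j}\otimes1)$. Consider the C*-algebra of all $T\in\mc B(K_j)$ for which $U_jTU_j^*$ is a compact perturbation of some $T'\oplus(T''\otimes1)$. The map $\lambda_j\colon T\mapsto T''$ is a ${}^*$-homomorphism of this algebra onto $\mc B(L_j)$. We can therefore choose a separable C*-algebra $D_j$, with
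\[\theta_j(B)+\mc K(K_j)\subseteq D_j\subseteq\mc B(K_j),\]
on which $\lambda_j$ is defined and irreducible. Note that $\lambda_j$ vanishes on $\mc K(K_j)$ and that $\lambda_j(\theta_j(b))=b|_{L_j}$. If $L_j=0$, put $D_j=\theta_j(B)+\mc K(K_j)$.

\emph{Step 2: the remaining norms.}
Let $I=\{n:\sup_jr_{n,j}<r_n\}$. For $n\in I$ and finite $F\subseteq J$, the $\mc U$-limit of $\max_{j\in F}\norm{\theta_j(P_n(\bar x^{(k)}))}$ is less than $r_n$, whereas the supremum over all $j$ tends to $r_n$. Hence, for $(n,m)\in I\times\en$, we can choose pairwise distinct indices $j(n,m)$ and integers $k(n,m)\ge m$ such that
\[\norm{\theta_{j(n,m)}(P_n(\bar x^{(k(n,m))}))}>r_n-1/m.\]
Let $\bar z$ be the tuple in $\mc N$ whose coordinate at $j(n,m)$ is $\theta_{j(n,m)}(\bar x^{(k(n,m))})$ and whose other coordinates are $0$. Let $q_n\in\mc N$ be the central projection supported on $\{j(n,m):m\in\en\}$.

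Let $D$ be the separable C*-algebra generated by $\theta(B)$, $\bar z$, the $q_n$, and the $c_0$-sum $E=\bigoplus_jD_j$. The $j$-th coordinate map $\rho_j$ sends $D$ onto $D_j$, and $E$ is an ideal of $D$. In $D/E$ the norm of $q_nP_l(\bar z)$ is
\[\limsup_m\norm{\theta_{j(n,m)}(P_l(\bar x^{(k(n,m))}))}.\]
This is at most $r_l$, and for $l=n$ it equals $r_n>0$. So for $n\in I$ there is an irreducible representation $\sigma_n$ of $D$ such that $\sigma_n(E)=0$, $\sigma_n(q_n)=1$, the tuple $\sigma_n(\bar z)$ satisfies $\mathbf s$, and $\norm{\sigma_n(P_n(\bar z))}=r_n$.

The irreducible representations $\rho_j$, $\lambda_j\rho_j$ (for $L_j\neq0$) and $\sigma_n$ (for $n\in I$) have distinct kernels. They are therefore pairwise inequivalent. Moreover, the direct sum of all the tuples $\bar X^j$ and $\sigma_n(\bar z)$ satisfies \eqref{eq:type}.

\emph{Step 3: passing to representations of $Q$.}
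Apply Proposition \ref{prop:transitivity} to the empty type and a generating sequence of $D$. This gives a separable algebra $C$ with $B\subseteq C\subseteq Q$ and a surjection $C\to D$ extending $\theta$. Through this surjection we regard $\rho_j$, $\lambda_j\rho_j$ and $\sigma_n$ as pairwise inequivalent irreducible representations of $C$. Since pure states extend to pure states, each of them is contained in the restriction of an irreducible representation of $Q$.

We claim that, when $L_j\ne0$, a single irreducible representation of $Q$ contains both $\rho_j$ and $\lambda_j\rho_j$. Apply Lemma \ref{lem:excision}, with the whole of $C$ as the separable set, to a vector state of each. We obtain positive elements $h,h'\in C$ such that a nonzero vector in the kernel of $h$ generates a copy of $\rho_j$, and one in the kernel of $h'$ generates a copy of $\lambda_j\rho_j$. Neither $\rho_j(h)$ nor $\lambda_j\rho_j(h')$ is invertible, so $\rho_j(h')$ is not invertible either.

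Given $\epsilon>0$, let $f(t)=\max(\epsilon-t,0)$. An irreducible representation of $Q$ containing $\rho_j$ kills neither $f(h)$ nor $f(h')$, so $f(h)Qf(h')\ne0$. An element $x$ of norm $1$ in this set has $\norm{hx}\le\epsilon$ and $\norm{xh'}\le\epsilon$. As $Q$ has exact annihilators, there is $x\neq0$ with $hx=0=xh'$. In an irreducible representation of $Q$ that does not kill $x$, both $h$ and $h'$ have nonzero kernel. This proves the claim.

\emph{Step 4: returning to $Q$.}
We have placed each space $K_j\oplus L_j$, and the space of each $\sigma_n$, inside an irreducible representation of $Q$, compatibly with the action of $C$. We may take equivalent representations of $Q$ to be equal. Two of our spaces that lie in the same representation are orthogonal, because their irreducible $C$-summands are inequivalent. Group together the spaces lying in the same representation, and let $\bar T$ be the direct sum of the corresponding copies of $\bar X^j$ and $\sigma_n(\bar z)$. Then $\norm{P_n(\bar T)}=r_n$ for all $n$. Proposition \ref{prop:transitivity}, applied to these grouped spaces and to $\mathbf s$, gives $\bar y$ in $Q$ with
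\[r_n=\norm{P_n(\bar T)}\le\norm{P_n(\bar y)}\le r_n\qquad(n\in\en).\qedhere\]
\end{proof}

\section{Quotients by non-$\sigma$-unital ideals}\label{sec:quotients}
From now on $\pi\colon M\to M/A$ is the quotient map. A unital C*-algebra is \emph{monotone $\sigma$-complete} if every bounded increasing sequence of self-adjoint elements has a supremum. In such an algebra $u(\sup_na_n)u^*=\sup_nua_nu^*$ for every $u$, and positive elements have spectral projections; see \cite{SW}.

\subsection*{A limiting example}
The hypotheses of \cite[Theorem 3.8]{EV} do not by themselves imply its conclusion.

\begin{example}\label{ex:counter}
Let $M=\ell_\infty(\en\times\en)$, fix a free ultrafilter $\mc U$ on $\en$, and let
\[A=\{f\in M:\lim_{m\to\mc U}f(n,m)=0\text{ for every }n\}.\]
This ideal contains $c_0(\en\times\en)$. So it is essential, and it contains an increasing sequence of projections with supremum $1$. However, $M/A\cong\ell_\infty$, and the tail projections of $\ell_\infty$ violate \eqref{star}. The type $\{\norm x=1\}\cup\{x\delta_n=0:n\in\en\}$ is consistent and is not realized.
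\end{example}

The gap is in the proof of \cite[Lemma 3.7(10)]{EV}, which uses an approximate unit of $A$ built from finite projections. The hypotheses do not supply one. That lemma is needed there for lower bounds on norms, and we show next that upper bounds cause no difficulty.

\subsection*{Convex saturation}
\begin{prop}\label{prop:convex}
Let $A$ be a proper ideal of a unital C*-algebra $M$. Then $M/A$ is convexly saturated in each of the following cases:
\begin{enumerate}[(1)]
\item $M$ is convexly saturated, for instance a von Neumann algebra;
\item $A$ is $\sigma$-unital and $M$ is its multiplier algebra;
\item $M$ is monotone $\sigma$-complete and $1$ is the supremum of an increasing sequence $(g_n)$ of positive elements of $A$.
\end{enumerate}
\end{prop}
\begin{proof}
Von Neumann algebras are convexly saturated by weak* compactness of the unit ball. Case (2) is contained in the theorem of Farah and Hart, but it comes out of the same construction as (1).

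Take a consistent convex type over $M/A$ and lift its coefficients. We obtain degree-$1$ polynomials $P_n$ over $M$, bounds $r_n$, and tuples of contractions $\bar x^{(k)}$ in $M$ with $\norm{\pi(P_n(\bar x^{(k)}))}<r_n+1/k$ for $n\le k$. We construct positive contractions $e_k\in A$ and tuples of contractions $\bar y^{(m)}$ in $M$ such that
\begin{equation}\label{eq:glue}
\norm{(1-e_k)P_n(\bar y^{(m)})}<r_n+1/k\qquad(n\le k\le m).
\end{equation}
Start with $\bar y^{(1)}=\bar x^{(1)}$, and take $e_1$ far enough along an approximate unit of $A$.

For the inductive step, let $e$ run through an approximate unit of $A$ that is quasicentral in $M$ \cite{Arv}. Define unital completely positive maps $M\oplus M\to M$ by
\[\Psi_e(u,v)=e^{1/2}ue^{1/2}+(1-e)^{1/2}v(1-e)^{1/2}.\]
For fixed $a,b,u,v\in M$ we have $\Psi_e(aub,avb)-a\Psi_e(u,v)b\to0$ and $\Psi_e(a,a)\to a$. If $v\in A$ then $\Psi_e(0,v)\to0$. The last fact gives
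\[\limsup_e\norm{\Psi_e(u,v)}\le\max(\norm u,\norm{\pi(v)}).\]
Put $y_i=\Psi_e(y_i^{(m)},x_i^{(m+1)})$. For $n\le k\le m$ it follows that
\begin{multline*}
\limsup_e\norm{(1-e_k)P_n(\bar y)}\\
\le\max\big(\norm{(1-e_k)P_n(\bar y^{(m)})},\ \norm{\pi(P_n(\bar x^{(m+1)}))}\big)<r_n+1/k.
\end{multline*}
Let $\bar y^{(m+1)}$ be $\bar y$ for a sufficiently large $e$. Since $\pi(\bar y^{(m+1)})=\pi(\bar x^{(m+1)})$, we can then choose $e_{m+1}$ so that \eqref{eq:glue} holds at stage $m+1$.

It now suffices to find contractions $\bar y$ in $M$ satisfying
\begin{equation}\label{eq:limit}
\norm{(1-e_k)P_n(\bar y)}\le r_n+1/k\qquad(n\le k),
\end{equation}
for then $\pi(\bar y)$ realizes the given type. In case (1) they exist because \eqref{eq:limit} is a consistent convex type over $M$. In case (2), fix a strictly positive $h\in A$. We have $\Psi_e(u,v)h\to uh$ and $h\Psi_e(u,v)\to hu$. So we can arrange that $(y_i^{(m+1)}-y_i^{(m)})h$ and $h(y_i^{(m+1)}-y_i^{(m)})$ have norm less than $2^{-m}$ for $i\le m$. Then $\bar y^{(m)}$ converges strictly, and its limit satisfies \eqref{eq:limit}.

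In case (3), let $B\subseteq M$ be a separable unital subalgebra containing the coefficients, the $x_i^{(k)}$ and the $g_n$. Put $J=B\cap A$. If $u\in M$ and $uJ=0$, then $uu^*=\sup_nug_nu^*=0$. Taking adjoints, $Ju=0$ also implies $u=0$.

Let $(f_n)$ be an increasing approximate unit of $J$. For a positive multiplier $c$ of $J$, put $\Phi(c)=\sup_nc^{1/2}f_nc^{1/2}\in M$. Then $j^*\Phi(c)j=j^*cj$ for $j\in J$. By polarization $J(\Phi(c)j-cj)=0$, so $\Phi(c)j=cj$. By linearity, every $c\in\mc M(J)$ determines an element $\Phi(c)\in M$ with $\Phi(c)j=cj$ for all $j\in J$, and this element is unique. Uniqueness shows that $\Phi$ is a unital ${}^*$-homomorphism, and that it sends the multiplier defined by $b\in B$ to $b$. Hence the inclusion of $B/J$ in $M/A$ factors as
\[B/J\longrightarrow\mc M(J)/J\longrightarrow M/A.\]
Our type is consistent in $B/J$, hence in $\mc M(J)/J$, where it is realized by case (2). The image of a realization realizes it in $M/A$.
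\end{proof}

\begin{remark}
In \cite[\S2]{FH} the properties SAW*, AA-CRISP and $\sigma$-sub-Stonean, the conclusion of Kasparov's technical theorem, and the implementation of derivations of separable subalgebras are all derived from convex types. So these properties hold in every quotient covered by Proposition \ref{prop:convex}, even when countable degree-$1$ saturation fails.
\end{remark}

\subsection*{The main theorem}
\begin{teo}\label{thm:quotients}
Under either hypothesis of Theorem \ref{thmA}, the quotient $Q=M/A$ is countably degree-$1$ saturated if and only if it satisfies \eqref{star}.
\end{teo}
\begin{proof}
For necessity, consider the type consisting of $\norm x=1$ and the equations $p_nxq_n=x$.

For sufficiency, by Theorem \ref{thm:char} and Proposition \ref{prop:convex} we only need to show that $Q$ has exact annihilators. Suppose that $\inf_{\norm x=1}(\norm{ax}+\norm{xb})=0$. Lift $a^*a$ and $bb^*$ to positive elements of $M$. Let $p_n$ and $q_n$ be the images in $Q$ of their spectral projections for $[0,1/n]$. Then $1-p_n\le na^*a$ and $1-q_n\le nbb^*$, so
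\[\norm{x-p_nxq_n}\le\sqrt n\,(\norm{ax}+\norm{xb}).\]
Thus $p_nQq_n\neq0$ for all $n$, and \eqref{star} gives a nonzero $x\in\bigcap_np_nQq_n$. Since $\norm{ap_n}$ and $\norm{q_nb}$ are at most $n^{-1/2}$, we have $ax=0=xb$.
\end{proof}

We recall some standard facts about a proper ideal $A$ of a von Neumann algebra $M$. Projections of $M/A$ lift to projections. The projections of $A$ are closed under finite joins and under subequivalence $\precsim$. The spectral projection $\chi_{(t,\infty)}(|b|)$ belongs to $A$ when $t>\norm{\pi(b)}$, and it does not when $t<\norm{\pi(b)}$. In particular, the right support of an element of $A$ is the join of a sequence of projections in $A$.

\begin{Lemma}\label{lem:criterion}
Let $A$ be a proper ideal of a von Neumann algebra $M$, and let $\mc S_n$, $n\in\en$, be sets of projections in $A$. Suppose that every projection outside $A$ dominates a member of each $\mc S_n$. Suppose also that $\sum_ns_n\notin A$ whenever $s_n\in\mc S_n$ are pairwise orthogonal. Then $M/A$ is countably degree-$1$ saturated.
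\end{Lemma}
\begin{proof}
We verify \eqref{star}. Lift the two sequences to decreasing sequences of projections $p_n,q_n\in M$, so that $p_nMq_n\not\subseteq A$. We choose partial isometries $v_n\in p_nMq_n$ with $v_n^*v_n\in\mc S_n$, with orthogonal initial projections, and with orthogonal final projections.

At stage $n$, let $e,f\in A$ be the sums of the initial and of the final projections chosen so far. Polar decomposition of an element of $p_nMq_n\setminus A$ gives a partial isometry $u\in p_nMq_n\setminus A$. The right support $e'$ of $fu$ is subequivalent to $f$, so it lies in $A$. Put $r=u^*u\wedge(1-e\vee e')$. Then $u^*u-r\precsim e\vee e'$, so $r\notin A$. Choose $s\in\mc S_n$ below $r$ and set $v_n=us$.

The strong sum $v=\sum_nv_n$ is not in $A$. For each $n$ it agrees modulo $A$ with $\sum_{m\ge n}v_m\in p_nMq_n$. So $\pi(v)$ witnesses \eqref{star}.
\end{proof}

For a normal semifinite trace $\tau$, let $\mc K_\tau$ be the ideal generated by the projections of finite trace. A projection belongs to $\mc K_\tau$ exactly when its trace is finite. Taking $\mc S_n=\{s:1\le\tau(s)<\infty\}$ in Lemma \ref{lem:criterion}, we obtain \cite[Corollaries 3.10 and 3.11]{EV} with no assumption of $\sigma$-finiteness.

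\begin{Cor}
If $\tau$ is a normal semifinite trace on a von Neumann algebra $M$ and $\tau(1)=\infty$, then $M/\mc K_\tau$ is countably degree-$1$ saturated.
\end{Cor}

\subsection*{Sharpness}
It is natural to hope that Theorem \ref{thmA} holds for all quotients of monotone $\sigma$-complete algebras. It does not.

\begin{prop}\label{prop:sharp}
There are a monotone $\sigma$-complete C*-algebra $M$ and an essential ideal $A$ such that $M/A$ satisfies \eqref{star} but is not countably degree-$1$ saturated.
\end{prop}
\begin{proof}
We first build a monotone $\sigma$-complete algebra $M_0$ that is not convexly saturated. Let $\Sigma$ consist of the two generators of the free group $F_2$ and their inverses. Let $T$ be the shift $(Tx)_n=x_{n+1}$ on $X=\Sigma^{\zet}$, and let $S\delta_n=\delta_{n+1}$ on $\ell_2(\zet)$. Let $M_0$ be the algebra of bounded weakly Borel maps $F\colon X\to\mc B(\ell_2(\zet))$ satisfying $F(Tx)=S^*F(x)S$. It is monotone $\sigma$-complete, with suprema computed pointwise. It contains the constant map $S$. It also contains each bounded Borel function $f$ on $X$, as $x\mapsto\operatorname{diag}(f(T^nx))_n$, and then $S^*fS=f\circ T$.

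Take a variable $y_C$ for each clopen subset $C$ of the boundary $\partial F_2$. Consider the convex type saying that $y_C=y_C^*$, $\norm{1-y_C}\le1$, $y_{\partial F_2}=1$, that $C\mapsto y_C$ is finitely additive, and that
\[\chi_{\{x\,:\,x_0=s\}}\,(S^*y_{sC}S-y_C)=0\qquad(s\in\Sigma).\]
If $\nu$ is a probability measure on $\partial F_2$, the functions
\[y_C(x)=\frac1N\sum_{n=1}^N(x_{-1}\cdots x_{-n}\nu)(C)\]
satisfy these conditions up to $1/N$. So the type is consistent.

A realization would give finitely additive probabilities $\nu_x(C)=\langle y_C(x)\delta_0,\delta_0\rangle$, Borel in $x$, with $\nu_{Tx}=x_0\nu_x$. Let $C_s$ be the set of infinite reduced words beginning with $s$. By the Baire property there are a cylinder $V\subseteq X$ and a probability vector $(t_s)_{s\in\Sigma}$ such that $|\nu_x(C_s)-t_s|<1/10$ for all $s$ and all $x\in V$ outside a meager set.

Fix $s$. By inserting a suitable word between two copies of the word defining $V$, we find $n$ for which the open set
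\[\{x\in V\cap T^{-n}V:x_{n-1}\cdots x_0=s^{-1}\}\]
is nonempty. For $x$ in this set, $\nu_{T^nx}(C_{s^{-1}})=\nu_x(sC_{s^{-1}})=1-\nu_x(C_s)$. Choosing $x$ so that both $x$ and $T^nx$ avoid the meager set gives $t_s+t_{s^{-1}}>4/5$. This cannot hold for both generators, so the type is not realized.

Now let $M$ be the algebra of bounded, eventually constant functions $\omega_1\to M_0$, and let $A=c_0(\omega_1,M_0)$. (A similar device appears in \cite{FV}.) Then $M$ is monotone $\sigma$-complete and $A$ is essential. Taking the eventual value maps $M/A$ onto $M_0$. By Proposition \ref{prop:convex}(1), $M/A$ is not convexly saturated.

It remains to check \eqref{star}. Let $p_n,q_n$ be as in \eqref{star}, with lifts $\tilde p_n,\tilde q_n$, and let $w_n\in M$ lift an element of norm $1$ in $p_n(M/A)q_n$. We have $\norm{w_n(\alpha)}>1/2$ for infinitely many $\alpha$. For all but finitely many $\alpha$ we have $\norm{w_n(\alpha)}<2$ and
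\[\norm{(w_n-\tilde p_mw_n\tilde q_m)(\alpha)}<1/n\qquad(m\le n).\]
Choose distinct ordinals $\alpha_n$ with these properties. Let $w(\alpha_n)=w_n(\alpha_n)$, and let $w$ vanish elsewhere. Then $\pi(w)$ is a nonzero element of $\bigcap_np_n(M/A)q_n$.
\end{proof}

\section{Generalized Calkin algebras}\label{sec:factors}
In this section $M$ is an infinite-dimensional factor and $A$ is a proper ideal. By comparison, each projection in $A$ is subequivalent to each projection outside $A$. If $M$ is finite then $A=0$. If $M$ is infinite then, for every projection $g$, at least one of $g$ and $1-g$ is equivalent to $1$.

Our two obstructions to saturation use the same construction.

\begin{Notation}\label{not:T}
Let $\Gamma=SL_3(\zet)$. Being infinite and residually finite, it has pairwise inequivalent irreducible unitary representations $\sigma_k$, $k\in\en$, of finite dimensions $d_k$. It also has property (T) \cite{BHV}. Hence there is a probability measure $\mu$ on $\Gamma$, with finite support $F$, such that in every unitary representation $\sum_g\mu(g)g$ is within $1/10$ of the projection onto the invariant vectors. A high convolution power of a lazy symmetric random walk has this property.

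Suppose that $M$ is infinite. Write $M=\mc B(\ell_2)\,\overline\otimes\,N$ with $N$ an infinite factor, and $\ell_2=\bigoplus_k\ce^{d_k}$. Let $e_k$ be the projection onto the $k$-th summand; we also write $e_k$ for $e_k\otimes1$. Put $\rho=(\bigoplus_k\sigma_k)\otimes1$. Let $z_k\in M\otimes M_{d_k}$ be the projection onto the invariant vectors of $\rho\otimes\overline{\sigma_k}$. By Schur's lemma, $z_k\le e_k\otimes1$ and $z_k=q_k\otimes1_N$, where $q_k$ is a rank one projection on $\ell_2\otimes\ce^{d_k}$. For every contraction $v\in M$,
\begin{equation}\label{eq:T}
\Big\Vert[v\otimes1,z_k]-\sum_{g\in F}\mu(g)\,[v,\rho(g)]\otimes\overline{\sigma_k}(g)\Big\Vert\le\frac15 .
\end{equation}
The essential point is that $F$ does not depend on $k$.
\end{Notation}

When $M$ is semifinite with trace $\tau$, the ideal $\mc K_\tau$ is the Breuer ideal. We recall Breuer's index theorem \cite{Breuer}. If $t$ is invertible modulo $\mc K_\tau$, then the kernel projections of $t$ and $t^*$ have finite trace, and $\tau(\ker t)-\tau(\ker t^*)$ depends only on the class of $t$ modulo $\mc K_\tau$.

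\begin{prop}\label{prop:breuer}
If $M$ is a factor of type I$_\infty$ or II$_\infty$, then $M/\mc K_\tau$ is not quantifier-free saturated.
\end{prop}
\begin{proof}
Write $\tau=\operatorname{Tr}\otimes\tau_N$. For each $k$ choose $w_k\in N$ with
\[w_kw_k^*=1,\qquad kd_k\le\tau_N(1-w_k^*w_k)<\infty.\]
Consider the type
\[u^*u=1,\qquad[u,\pi(\rho(g))]=0\ \ (g\in F),\qquad u\pi(e_k)=\pi(e_k\otimes w_k)\ \ (k\in\en).\]
Each finite part of it is realized by the image of $\sum_{k\le m}e_k\otimes w_k+\sum_{k>m}e_k\otimes1$ for large $m$. Suppose that a contraction $U\in M$ lifts a realization. There is a projection $f$ of finite trace such that
\[\norm{(1-U^*U)(1-f)}\le\tfrac15,\qquad\norm{[U,\rho(g)](1-f)}\le\tfrac15\quad(g\in F).\]
Define $t_k\in N$ by $z_k(U\otimes1)z_k=q_k\otimes t_k$. Since $Ue_k-e_k\otimes w_k\in\mc K_\tau$, we have $t_k-w_k\in\mc K_{\tau_N}$. Breuer's theorem gives
\begin{equation}\label{eq:index}
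\tau_N(\ker t_k)\ge kd_k.
\end{equation}

Let $\eta$ be a unit vector with $z_k\eta=\eta$ and $(f\otimes1)\eta=0$. Then $\norm{(U\otimes1)\eta}\ge4/5$, and $\norm{[U\otimes1,z_k]\eta}\le2/5$ by \eqref{eq:T}. Therefore
\[z_k(U\otimes1)\eta=(U\otimes1)\eta-[U\otimes1,z_k]\eta\ne0.\]
This shows that $(q_k\otimes\ker t_k)\wedge(1-f\otimes1)=0$, and hence $q_k\otimes\ker t_k\precsim f\otimes1$. Taking traces in $M\otimes M_{d_k}$ gives $\tau_N(\ker t_k)\le d_k\tau(f)$. This contradicts \eqref{eq:index} once $k>\tau(f)$.
\end{proof}

\begin{prop}\label{prop:full}
If $M$ is an infinite factor and $A$ is a proper ideal, then $M/A$ is not countably saturated.
\end{prop}
\begin{proof}
Consider the formula
\[\phi(x)=\inf_{\norm v\le1}\Big(\norm{xv}+\norm{1-v^*v}+\max_{g\in F}\norm{[v,\pi(\rho(g))]}\Big).\]
A minimal projection of $\mc B(\ell_2)$ tensored with $1_N$ is equivalent to $1_M$. So the image $\dot z_k$ of $z_k$ in $(M/A)\otimes M_{d_k}$ is nonzero. For a contraction $v\in M/A$, estimate \eqref{eq:T} gives
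\begin{align*}
\norm{\pi(e_k)v}&\ge\norm{\dot z_k(v\otimes1)}\ge\norm{(v\otimes1)\dot z_k}-\norm{[v\otimes1,\dot z_k]}\\
&\ge1-\norm{1-v^*v}-\max_{g\in F}\norm{[v,\pi(\rho(g))]}-\tfrac15.
\end{align*}
Thus $4/5\le\phi(\pi(e_k))\le1$ for every $k$. It follows that the type
\[\phi(x)\in[4/5,1],\qquad x\pi(e_k)=0\quad(k\in\en)\]
is consistent.

Suppose that $X\in M$ and $Xe_k\in A$ for all $k$. We show that $\phi(\pi(X))=0$. Fix $k$, let $E_{ij}$ be matrix units for the $k$-th summand of $\ell_2$, and put $\epsilon=2^{-k}/d_k$. The positive element $\sum_i(E_{1i}\otimes1)X^*X(E_{i1}\otimes1)$ of $A$ has the form $E_{11}\otimes y$. Let $r=\chi_{(\epsilon^2,\infty)}(y)$. Then $E_{11}\otimes r\in A$, so $r$ is not equivalent to $1_N$. Hence there is an isometry $w_k\in N$ with $w_kw_k^*=1-r$. For each $i$ we have $\norm{X(E_{i1}\otimes(1-r))}\le\epsilon$, and so $\norm{X(e_k\otimes w_k)}\le2^{-k}$.

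The isometry $V=\sum_ke_k\otimes w_k$ commutes with $\rho(\Gamma)$. Moreover, $XV$ is the sum of a norm convergent series in $A$. Thus $\pi(V)$ witnesses $\phi(\pi(X))=0$, and the type is not realized.
\end{proof}

\begin{prop}\label{prop:qf}
Suppose that $A$ contains an infinite projection and a sequence of projections with join $1$. Then $M/A$ is quantifier-free saturated.
\end{prop}
\begin{proof}
We first show that, if $B\subseteq M$ is a separable unital subalgebra, then each projection $e\in A$ lies below a projection in $A\cap B'$. Enlarging $e$, we may assume that it is infinite, hence properly infinite. Let $e'=\bigvee_uueu^*$, where $u$ ranges over a countable dense subgroup of the unitary group of $B$. Then $e\le e'$ and $e'\in B'$. Also $e'$ is a countable orthogonal sum of projections subequivalent to $e$. Hence $e'\precsim e$, and $e'\in A$.

Write $1=\sum_kg_k$ with orthogonal projections $g_k\in A$. Take a type as in \eqref{eq:type}, with polynomials of any degree. Lift the polynomials and the approximate solutions to $M$, keeping the same names, and let $B$ contain the coefficients and all $x_i^{(k)}$. Put $b_{n,k}=P_n(\bar x^{(k)})$. We may assume that $|\norm{\pi(b_{n,k})}-r_n|<1/k$ for $n\le k$.

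We choose increasing projections $f_k\in A\cap B'$ and projections $s_{n,k}\sim g_k$ such that, for $n\le k$,
\begin{gather*}
f_k\ge g_k\vee\chi_{(r_n+1/k,\infty)}(|b_{n,k}|),\\
s_{n,k}\le(1-f_k)\chi_{(r_n-1/k,\infty)}(|b_{n,k}|),\qquad s_{n,k}\le f_{k+1}.
\end{gather*}
The projection $s_{n,k}$ exists because $f_k$ commutes with the indicated spectral projection, which is not in $A$. The first paragraph then provides $f_{k+1}$.

Set $y_i=\sum_k(f_{k+1}-f_k)x_i^{(k)}$. The $f_k$ commute with $B$ and increase to $1$, so
\[(1-f_m)P_n(\bar y)=\sum_{k\ge m}(f_{k+1}-f_k)b_{n,k}.\]
For $m\ge n$ this operator has norm at most $r_n+1/m$. It is bounded below by $r_n-1/m$ on the range of $\sum_{k\ge m}s_{n,k}$. The latter projection is equivalent to $\sum_{k\ge m}g_k$, so it is not in $A$. Letting $m\to\infty$ gives $\norm{\pi(P_n(\bar y))}=r_n$.
\end{proof}

\begin{teo}\label{thm:factors}
Statements (1)--(3) of Theorem \ref{thmC} hold for every proper ideal $A$ of an infinite-dimensional factor $M$.
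\end{teo}
\begin{proof}
Choose orthogonal projections $p_i\notin A$, $i\in\en$, with sum $1$. When $M$ is infinite, take $p_i\sim1$.

(1) If a sequence of projections in $A$ has its join outside $A$, then there are orthogonal projections $g_n\in A$ with $\sum_ng_n\notin A$. Apply Lemma \ref{lem:criterion}, with $\mc S_n$ the set of projections equivalent to $g_n$.

Conversely, suppose that the projections of $A$ are closed under countable joins. The type $\{\norm x=1\}\cup\{\pi(p_i)x=0:i\in\en\}$ is consistent. If $p_iX\in A$ for all $i$, then the join $f$ of the right supports of the $p_iX$ lies in $A$, and $X=Xf\in A$. So the type is not realized.

In particular, if $M$ is finite then $M/A$ has none of the three saturation properties. We may therefore assume that $M$ is infinite. Then (3) is Proposition \ref{prop:full}.

(2) Sufficiency is Proposition \ref{prop:qf}. Suppose that $M/A$ is quantifier-free saturated. The type $\{u^*u=1\}\cup\{\pi(p_i)u=0:i\in\en\}$ is consistent, so it has a realization, with lift $U$. The elements $1-U^*U$ and $p_iU$ lie in $A$, and no nonzero vector is killed by all of them. Their right supports thus have join $1$. Hence $1$ is the join of a sequence of projections in $A$.

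If all projections of the nonzero ideal $A$ were finite, then $M$ would be semifinite. We would also have $A=\mc K_\tau$, since each finite projection is a finite sum of projections subequivalent to any given nonzero one. This is excluded by Proposition \ref{prop:breuer}.
\end{proof}

Let $\mc B_\alpha=\mc B(\ell_2(\aleph_\alpha))$. For $\beta\le\alpha$, let $\mc J_\beta$ be the closure of the set of operators of rank less than $\aleph_\beta$. These are all the nonzero proper ideals of $\mc B_\alpha$ \cite{Luft}, and a projection belongs to $\mc J_\beta$ exactly when its rank is less than $\aleph_\beta$. Theorem \ref{thm:factors} now reads as follows.

\begin{Cor}\label{cor:calkin}
The algebra $\mc B_\alpha/\mc J_\beta$ is countably degree-$1$ saturated if and only if $\aleph_\beta$ has cofinality $\omega$. It is quantifier-free saturated if and only if, in addition, $\beta=\alpha>0$. It is never countably saturated.
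\end{Cor}

\section{Abelian C*-algebras}\label{sec:abelian}
A compact Hausdorff space is \emph{sub-Stonean}, or an \emph{F-space}, if disjoint cozero sets have disjoint closures. Eagle and Vignati gave necessary conditions for $C(X)$ to be countably degree-$1$ saturated, and a characterization when $X$ is $0$-dimensional without isolated points \cite[\S5]{EV}. Theorem \ref{thm:char} gives a characterization for every $X$.

\begin{teo}
Let $X$ be a compact Hausdorff space. Then $C(X)$ is countably degree-$1$ saturated if and only if $X$ is sub-Stonean and every nonempty zero set of $X$ has nonempty interior.
\end{teo}
\begin{proof}
In $C(X)$ we have $\inf_{\norm x=1}(\norm{ax}+\norm{xb})=0$ exactly when $a$ and $b$ have a common zero. So the condition on zero sets says precisely that $C(X)$ has exact annihilators. The sub-Stonean property is necessary by \cite[Lemma 5.12]{EV}. It remains to show that it implies convex saturation. We use Seever's theorem \cite{Seever}: if $X$ is sub-Stonean and $g_n\le h_m$ for all $n,m$ in $C(X,\mathbb R)$, then some $f\in C(X,\mathbb R)$ satisfies $g_n\le f\le h_n$ for all $n$.

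Take a consistent convex type and split its variables into real and imaginary parts. The solutions at a point $t\in X$ form a nonempty compact convex set $C(t)\subseteq[-1,1]^{\en}$. Suppose that continuous real functions $f_l$, $l<i$, have been chosen so that
\[C_i(t)=\{v\in C(t):v_l=f_l(t)\text{ for }l<i\}\]
is nonempty for all $t$. The $i$-th coordinates of the points of $C_i(t)$ form an interval $[g(t),h(t)]$.

Let $Y$ be the spectrum of the unital algebra generated by the coefficients and the $f_l$. It is a metrizable quotient of $X$. The map $t\mapsto C_i(t)$ factors through $Y$, where it has closed graph. Hence $g$ is lower semicontinuous and $h$ is upper semicontinuous on $Y$. So $g$ is a countable supremum, and $h$ a countable infimum, of continuous functions. Seever's theorem gives a continuous $f_i$ with $g\le f_i\le h$, and the recursion continues. Since $C(t)$ is closed, $(f_i(t))_i\in C(t)$ for every $t$. Thus the type is realized.
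\end{proof}

\section{Conclusions and questions}
Countable degree-$1$ saturation is now characterized for all quotients of von Neumann algebras. We have decided the two stronger properties only for quotients of factors. A large centre changes the picture, since the reduced products $\prod_nM_n/\bigoplus_nM_n$ are countably saturated (see \cite[Theorem 16.5.1]{FarahBook}).

\begin{Question}
Which quotients of a general von Neumann algebra are quantifier-free saturated, and which are countably saturated?
\end{Question}

Proposition \ref{prop:sharp} uses an algebra that is only sequentially complete, and so it leaves the following open.

\begin{Question}
Is every monotone complete C*-algebra convexly saturated?
\end{Question}

By Proposition \ref{prop:convex}(1) and the proof of Theorem \ref{thm:quotients}, a positive answer would extend Theorem \ref{thmA} to all quotients of such algebras.

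\end{document}
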